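\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\player}[1]{\ensuremath{\mathcal{P}_{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\minit}{m_{\mathsf{init}}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\eps}{\varepsilon}

\title{Arena-Dependent Finite Memory:\\ a Characterization and the Limits of Lifting}
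\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When do the players of a game on a finite graph have optimal finite-memory strategies? Bouyer, Le~Roux, Oualhadj, Randour and Vandenhove answered this question for memory that does not depend on the arena, and showed that it is then enough to examine one-player games. They left open the case of arena-dependent memory, and that of non-antagonistic players.

We determine how far such tests can reach. When one player is to use a fixed memory skeleton and the other \emph{any} finite memory, we give necessary and sufficient conditions on an arbitrary preference relation. It is enough to examine one-player games and games in which the second player always faces the same decision. One-player games alone are not enough, even if the first player needs no memory in any two-player game. When both players may use any finite memory, we characterize the hereditary classes of arenas from which finite-memory determinacy of prefix-independent conditions can be lifted: they are those that already emulate every arena. In particular, no bound on the number of states at which a player has a choice gives a valid test.

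Finally, we show that arena-independent memory in one-player games yields finite-memory Nash equilibria for any number of players with unrelated preferences.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Memory in games on graphs.}
Two players, $\Pone$ and $\Ptwo$, move a token along the colored edges of a finite graph, the \emph{arena}. A \emph{preference relation} ranks the infinite sequences of colors; $\Pone$ wants a high sequence and $\Ptwo$ a low one. In reactive synthesis an optimal strategy is the controller to be built, so one wants it to use finite memory. Characterizing the objectives for which this is always possible is a major open problem of the area~\cite{BLORV22,Koz22b}.

\paragraph{Lifting from one-player games.}
Gimbert and Zielonka~\cite{GZ05} characterized the preference relations for which both players have memoryless optimal strategies. They also proved that this property \emph{lifts} from one-player arenas to all arenas. Bouyer, Le~Roux, Oualhadj, Randour and Vandenhove~\cite{BLORV22} extended both results to strategies based on a \emph{memory skeleton} $\M$, a finite automaton that reads colors and is the same for all arenas. Their two conditions are called $\M$-monotony and $\M$-selectivity.

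\paragraph{Arena-dependent memory.}
Many objectives need memory that grows with the arena. In multi-dimensional energy games, with or without a parity condition, one player is memoryless while no fixed skeleton suffices for the other~\cite{CRR14,VCDHRR15}. Bouyer et al.\ showed that unrestricted finite memory does not lift from one-player games. They asked for a characterization and a lifting theorem in the arena-dependent case, and for the frontier beyond which lifting fails.

Two sufficient conditions are known. Kozachinskiy~\cite{Koz22a} proved a lift when one skeleton with $f(n)$ states serves all one-player arenas with at most $n$ states and $\liminf f(n)/n=0$. He showed that it fails for linear $f$, and noted that it does not cover multi-dimensional energy games. Gimbert and Kelmendi~\cite{GK23} proved a lift for payoffs that are prefix-independent and submixing. Neither result is a characterization.

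\paragraph{Outline of our contributions.}
Call a state a \emph{choice state} if it has at least two outgoing edges. The following table shows which arenas must be examined to establish each kind of determinacy over a set $C$ of colors.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llp{8.2cm}}
Memory of $\Pone$ & Memory of $\Ptwo$ & Arenas to examine\\
\hline
skeleton $\M$ & skeleton $\M$ & One-player arenas~\cite{BLORV22}.\\
skeleton $\M$ & any finite & One-player arenas and \emph{hub arenas}, where $\Ptwo$ has at most $|C|$ choice states (Theorem~\ref{thm:equivalence}). One-player arenas are not enough (Theorem~\ref{thm:counter}).\\
any finite & any finite & A class that emulates all arenas (Theorem~\ref{thm:test}). No bound on the choice states of a player is enough, already for $|C|=4$ (Corollary~\ref{cor:nobound}).
\end{tabular}
\end{center}

Theorem~\ref{thm:equivalence} is a complete characterization for the second line. It makes no assumption on the preference relation, and none on how fast the memory of $\Ptwo$ grows. To monotony and selectivity it adds two conditions, \emph{periodic minima} and \emph{$\M$-mixing}. Theorem~\ref{thm:test} shows that the method of testing on simple arenas cannot be extended to the third line.

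We also answer the question of~\cite[Section~6]{BLORV22} on non-antagonistic games. If each player has arena-independent memory in his own one-player games, then every game has a finite-memory Nash equilibrium (Theorem~\ref{thm:nash}).

Section~\ref{sec:charac} presents the concepts and the results, with an application and the counterexample. Sections~\ref{sec:necessity} and~\ref{sec:sufficiency} prove the two directions of the characterization. Section~\ref{sec:test} treats unrestricted finite memory, and Section~\ref{sec:nash} Nash equilibria.

\paragraph{Technical overview.}
As in~\cite{GZ05,BLORV22}, we split the edges leaving a state of $\Pone$ into two sets and combine the strategies that $\Ptwo$ has in the two subarenas. In those papers the two strategies are memoryless on a product arena, and a symmetric induction removes the memory created by combining them. Neither feature is available here. Instead, we cut each strategy into finitely many tree-shaped fragments. Mixing provides a finite-state way to reassemble the fragments, and selectivity shows that the cycles inside them do no harm. For Theorem~\ref{thm:test}, we build a winning condition in stages. Each stage gives some player a finite-memory win in one test arena, without giving anyone such a win in a fixed target arena.

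\paragraph{Critical analysis.}
We do not characterize the preference relations for which \emph{both} players have arena-dependent finite memory. We prove that this class cannot be recognized by examining a restricted hereditary family of arenas, which is how the characterizations of~\cite{GZ05,BLORV22} and our own work. Descriptions of a different nature are not excluded. Also, mixing is harder to check than monotony or selectivity, because it asks for a finite automaton to exist. By Theorem~\ref{thm:counter} it cannot be omitted.

\paragraph{Related work.}
Combining two strategies by interleaving them is classical~\cite{Kop06,VCDHRR15,GK23}. Mixing relaxes this operation just enough to make it necessary. Our proof of necessity lets $\Ptwo$ choose which alternatives $\Pone$ is offered, an idea close to one of Ohlmann~\cite{Ohl23}. Unfolding an arena up to the first cycle goes back to Ehrenfeucht and Mycielski~\cite{EM79}; see also~\cite{AR17}, and Alpern~\cite{Alp91} for equilibria with average payoffs. Le~Roux and Pauly~\cite{LP18} obtain finite-memory equilibria from hypotheses on \emph{two-player} games. For memory on infinite arenas, see~\cite{BRV23,CO25}. Dantam and Mayr~\cite{DM26} give counterexamples to lifting from Markov decision processes.

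\section{Preliminaries}
\label{sec:prelims}

\paragraph{Graphs and languages.}
Let $C$ be a set of colors. A \emph{graph} has a finite non-empty set $V$ of vertices and a finite set of edges in $V\times C\times V$, and every vertex has an outgoing edge. The \emph{label} of a path is its sequence of colors. A \emph{cycle} is a non-empty closed path, not necessarily simple. A \emph{simple lasso} is an infinite path that visits distinct vertices until it closes a cycle, and then repeats this cycle forever.

Regular languages are taken over finite subsets of $C$. For $K\subseteq C^*$, let $[K]$ be the set of infinite words all of whose prefixes are prefixes of words of $K$. We have $[wK]=w[K]$ and $[K\cup K']=[K]\cup[K']$. By K\"onig's lemma, if $K$ is the set of labels of the finite paths from a vertex, then $[K]$ is the set of labels of the infinite paths from it. Every non-empty $[K]$ with $K$ regular arises in this way.

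\paragraph{Arenas.}
An \emph{arena} is a graph whose vertices, called \emph{states}, are divided between $\Pone$ and $\Ptwo$. Its finite paths are \emph{histories} and its infinite paths are \emph{plays}. We often identify a play with its label. In a \emph{one-player arena of} $\player{i}$, the other player has no choice state. A \emph{subarena} is an arena obtained by deleting edges and states.

\paragraph{Memory skeletons.}
A \emph{skeleton} $\M=(M,\minit,\alpha)$ has a finite set $M$ of states, an initial state, and an update function $\alpha\colon M\times C\to M$, extended to words. Let $L_{m,m'}=\{w\in C^*\mid\alpha(m,w)=m'\}$. A graph is \emph{$\M$-typed from} a set $V_0$ of vertices if there is a map $\mu\colon V\to M$, equal to $\minit$ on $V_0$, such that $\mu(y)=\alpha(\mu(x),c)$ for every edge $(x,c,y)$. If $\A$ has state set $S$, the usual product arena $\A\ltimes\M$ on $S\times M$ is $\M$-typed from $S\times\{\minit\}$.

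\paragraph{Strategies.}
A \emph{strategy} of $\player{i}$ assigns an outgoing edge to every history ending in one of his states. It is \emph{memoryless} if it depends only on the current state. It is \emph{based on $\M$} if it depends only on the current state and on the state that $\M$ reaches on the label of the history. It has \emph{finite memory} if it depends only on the current state and on the state of a finite automaton that reads the edges of the history. (For the existence of optimal strategies, it does not matter whether this automaton reads edges or colors~\cite{LeR20,Koz22b}. Our proofs do not use this.)

From a given initial state, a finite-memory strategy of $\player{i}$ is described by a \emph{strategy graph}. This is a graph with an initial vertex and a color-preserving projection to the arena, such that:
\begin{itemize}
\item a vertex over a state of $\player{i}$ has exactly one outgoing edge;
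\item a vertex over a state of the opponent has exactly one outgoing edge over each edge leaving that state.
\end{itemize}
The paths from the initial vertex project onto the plays consistent with the strategy. We keep only reachable vertices. Conversely, one strategy graph for each initial state defines a single finite-memory strategy, as the memory can record the initial state.

\paragraph{Preference relations.}
A \emph{preference relation} $\pref$ is a total preorder on $C^\omega$, with induced equivalence $\equiv$. For sets of words, $X\pref Y$ means that every $x\in X$ satisfies $x\pref y$ for some $y\in Y$. This relation is transitive. We identify a word with its singleton. The relation $\pref$ is \emph{prefix-independent} if $wx\equiv x$ for all $w\in C^*$ and $x\in C^\omega$. A \emph{winning condition} $W\subseteq C^\omega$ is identified with the relation that ranks the words of $W$, won by $\Pone$, above the others, won by $\Ptwo$.

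\paragraph{Equilibria and determinacy.}
Let $\sigma$ and $\tau$ be strategies of $\Pone$ and $\Ptwo$. They form an \emph{equilibrium from} $s$ if there is a word $v$, the \emph{value}, such that all plays from $s$ consistent with $\sigma$ are $\sqsupseteq v$ and all those consistent with $\tau$ are $\pref v$. This is the usual Nash condition, and both strategies are then called \emph{optimal} from $s$. We say \emph{uniform} when this holds from all states.

The game $(\A,\pref)$ is \emph{$\FM$-determined} if it has a uniform equilibrium of finite-memory strategies. It is \emph{$(\M,\FM)$-determined} if, moreover, $\sigma$ can be based on $\M$. For a winning condition, $\FM$-determinacy says that from every state some player has a finite-memory winning strategy.

\paragraph{Monotony and selectivity.}
We recall the two notions of~\cite{BLORV22}, the first in an equivalent form. Write $X\preceq_m Y$ if $wX\pref wY$ for all $w\in L_{\minit,m}$. The relation $\pref$ is \emph{$\M$-monotone} if, for every $m$, the preorder $\preceq_m$ is total on the sets $[K]$ with $K$ regular. It is \emph{$\M$-selective} if
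\[
[w(K_1\cup K_2)^*K_3]\pref[wK_1^*]\cup[wK_2^*]\cup[wK_3]
\]
whenever $w\in L_{\minit,m}$, the languages $K_1,K_2,K_3$ are regular, and $K_1,K_2\subseteq L_{m,m}$.

\begin{prop}[{\cite[Theorems~4.1 and~4.2]{BLORV22}}]
\label{prop:source}
Suppose that in every arena owned entirely by $\Pone$, from every state, he has an optimal strategy based on $\M$. Then $\pref$ is $\M$-selective. If the strategy can always be chosen uniformly optimal, then $\pref$ is also $\M$-monotone.
\end{prop}

We mostly use selectivity through the next lemma, whose proof is the one-player part of the induction in~\cite{GZ05,BLORV22}.

\begin{lem}
\label{lem:lasso}
Let $\pref$ be $\M$-selective and let $G$ be $\M$-typed from $\{s\}$. Every infinite path from $s$ is $\pref$ some simple lasso from $s$.
\end{lem}

\begin{proof}
We use induction on the number of edges. If all vertices have one outgoing edge, the only path is a simple lasso. Otherwise, split the edges leaving some vertex $t$ into two non-empty sets. Let $G_a$ and $G_b$ be the graphs that keep only one of these sets. A path that avoids $t$ lies in $G_a$.

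Let $\pi$ visit $t$, and let $w$ be its label up to the first visit. For $j\in\{a,b\}$, let $K_j$ be the set of labels of the cycles on $t$ in $G_j$, and $K'_j$ that of the finite paths from $t$ in $G_j$. By typing, $w\in L_{\minit,m}$ and $K_j\subseteq L_{m,m}$ for $m=\mu(t)$. Cutting $\pi$ at its visits to $t$ shows that $\pi\in[w(K_a\cup K_b)^*(K'_a\cup K'_b)]$. Since $K_j^*\subseteq K'_j$, selectivity gives $\pi\pref w[K'_a]\cup w[K'_b]$. So $\pi$ is $\pref$ some path from $s$ in $G_a$ or $G_b$, and the induction hypothesis applies.
\end{proof}

\paragraph{Sofic sets.}
For a graph $G$, let $X(G)$ be the set of labels of its infinite paths, from any vertex. These sets and the empty set are called \emph{sofic}. A sofic set contains the suffixes of its words, and a finite union of sofic sets is sofic. A \emph{factor of $X$} is a finite factor of a word of $X$. The factors of a sofic set $X$ form a regular language, and a word is in $X$ exactly when all its prefixes are factors of $X$.

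Fix an arena. A player \emph{enforces} $X$ if, from \emph{some} state, he has a strategy all of whose plays are in $X$. He \emph{dodges} $X$ \emph{with constant $n$} if he has a finite-memory strategy such that, from \emph{every} state, no consistent play contains a factor of $X$ of length $n$.

\begin{lem}
\label{lem:dodge}
Let $X$ and $Y$ be sofic.
\begin{enumerate}
\item A player enforces $X$ if and only if his opponent does not dodge $X$. He can then enforce it with finite memory.
\item A player who dodges $X$ and $Y$ dodges $X\cup Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Staying in $X$ is a safety game on the product of the arena with a deterministic automaton for the factors of $X$. If the player wins it from some state, he does so with finite memory, and the opponent cannot dodge $X$. Otherwise there is $\ell$ such that, from every state, the opponent can force the next $\ell$ colors not to form a factor of $X$. By starting afresh every $\ell$ moves, he dodges $X$ with constant $2\ell$. For the second item, let $n$ be the larger constant, and alternate between the two strategies, restarting every $n$ moves.
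\end{proof}

\section{Characterization}
\label{sec:charac}

\subsection{Concepts}
\label{subsec:concepts}

The first new condition expresses that $\Ptwo$ needs only finite memory when he plays alone.

\begin{defi}[Periodic minima]
The relation $\pref$ has \emph{periodic minima} if every non-empty set $[K]$ with $K$ regular has a $\pref$-least element that is ultimately periodic.
\end{defi}

The second concerns what happens around one state of $\Pone$. Seen from that state, a finite-memory strategy of $\Ptwo$ repeatedly offers a menu of continuations, from which $\Pone$ picks one. Some continuations come back to the state, and the others never do.

\begin{defi}[Machines and blends]
Let $m$ be a state of $\M$. A \emph{loop} is a word of $L_{m,m}$ of length at least two. An \emph{exit} is an ultimately periodic infinite word. An \emph{$m$-machine} $\N$ consists of a finite set $Q$ of states, an initial state, a finite non-empty \emph{menu} $K_q$ of loops and exits for each $q\in Q$, and a successor $\delta(q,u)\in Q$ for each loop $u\in K_q$.

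A run starts in the initial state and picks an element of the current menu. After a loop it continues from the successor state, and after an exit it stops. The \emph{outcome} of the run is the concatenation of the picked words. We write $\Out(\N)\subseteq C^\omega$ for the set of outcomes.

A \emph{blend} of two $m$-machines $\N^a$ and $\N^b$ is an $m$-machine in which every menu is the union of a menu of $\N^a$ and a menu of $\N^b$.
\end{defi}

There is no constraint on the size or on the successor function of a blend. Note that $\Out(\N)$ is the set of labels of the infinite paths from a vertex of a graph, so it has the form $[K]$ with $K$ regular.

\begin{defi}[$\M$-mixing]
The relation $\pref$ is \emph{$\M$-mixing} if for all $m\in M$, all $w\in L_{\minit,m}$ and all $m$-machines $\N^a$ and $\N^b$, some blend $\N$ of $\N^a$ and $\N^b$ satisfies
\[
w\,\Out(\N)\pref w\,\Out(\N^a)\cup w\,\Out(\N^b).
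\]
\end{defi}

Thus, if $\Ptwo$ can handle each of two kinds of options with finite memory, then he can handle both at once with finite memory and at no extra cost. The following arenas are the ones that test this property.

\begin{defi}[Hub arenas]
An arena is a \emph{hub arena} if there is a set $R$ of states with the following property. The choice states of $\Ptwo$ are indexed by distinct colors, and the edges leaving the choice state $h_c$ are exactly $(h_c,c,r)$ for $r\in R$.
\end{defi}

In a hub arena, $\Ptwo$ always faces the same decision, namely to pick an element of $R$. Several copies of this decision are needed only because every edge must carry a color.

\subsection{Main results}
\label{subsec:results}

\paragraph{Equivalence.}
We begin with the characterization. The roles of the players can be exchanged by inverting $\pref$.

\begin{thm}[Equivalence]
\label{thm:equivalence}
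Let $\pref$ be a preference relation and $\M$ a skeleton. The following are equivalent.
\begin{enumerate}
\item The game $(\A,\pref)$ is $(\M,\FM)$-determined for every arena $\A$.
\item It is $(\M,\FM)$-determined for every one-player arena and every hub arena.
\item The relation $\pref$ is $\M$-monotone, $\M$-selective and $\M$-mixing, and has periodic minima.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Proposition~\ref{prop:source}, Lemma~\ref{lem:minima} and Proposition~\ref{prop:mixing} show that (2) implies (3). Assume (3), and apply Proposition~\ref{prop:typed} to $\A\ltimes\M$ with the initial states $S\times\{\minit\}$. Plays from $(s,\minit)$ correspond to plays of $\A$ from $s$ with the same label. Under this correspondence, a memoryless strategy becomes a strategy based on $\M$, and a finite-memory strategy still has finite memory. This gives (1).
\end{proof}

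\paragraph{Lifting from one-player arenas.}
Hub arenas can be left out when the order of cycles is irrelevant. Call $\pref$ \emph{$\M$-commutative} if $(uvv')^\omega\equiv(uv'v)^\omega$ for all $m$ and all $u,v,v'\in L_{m,m}$ that are not all empty. The next corollary is a deterministic counterpart, modulo a skeleton, of the transfer theorem of~\cite{GK23}.

\begin{cor}
\label{cor:lifting}
Let $\pref$ be prefix-independent and $\M$-commutative. Suppose that, in their respective one-player arenas, $\Pone$ has uniformly optimal strategies based on $\M$ and $\Ptwo$ has optimal finite-memory strategies. Then all games $(\A,\pref)$ are $(\M,\FM)$-determined.
\end{cor}

In general, hub arenas cannot be left out. This remains so under the strongest assumption on the memory of $\Pone$. In particular, ``submixing'' cannot be weakened to ``half-positional'' in the deterministic form of that transfer theorem.

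\begin{thm}
\label{thm:counter}
There is a prefix-independent winning condition over six colors such that:
\begin{enumerate}
\item $\Pone$ has a uniformly optimal memoryless strategy in every two-player arena;
\item $\Ptwo$ has optimal finite-memory strategies in all his one-player arenas;
\item in some arena with three states, $\Ptwo$ wins but has no finite-memory winning strategy.
\end{enumerate}
\end{thm}

\paragraph{Unrestricted finite memory.}
One might hope to treat $\FM$-determinacy by enlarging the family of test arenas once more. Call a class $\K$ of arenas \emph{hereditary} if it is closed under subarenas and contains all arenas without choice states. Call it a \emph{test class} if every prefix-independent winning condition that is $\FM$-determined on all arenas of $\K$ is $\FM$-determined on all arenas. An arena $\B$ \emph{emulates} $\A$ if every sofic set that a player enforces in $\B$ is enforced by the same player in $\A$.

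\begin{thm}[Test classes]
\label{thm:test}
Let $C$ be countable. A hereditary class $\K$ is a test class if and only if every arena is emulated by a member of $\K$.

More precisely, suppose that no member of $\K$ emulates $\A$. Then some prefix-independent $F_\sigma$ winning condition is $\FM$-determined on all of $\K$, while neither player has a finite-memory winning strategy from any state of $\A$.
\end{thm}

Such a condition is determined~\cite{Mar75}, so the winner in $\A$ needs infinite memory.

\begin{cor}
\label{cor:nobound}
For every $k$, there is a prefix-independent $F_\sigma$ winning condition over four colors that is $\FM$-determined on every arena in which at least one player has at most $k$ choice states, but not on all arenas.
\end{cor}

\paragraph{Non-antagonistic games.}
Now let the states be divided among $n$ players, with unrelated preference relations $\pref_1,\dots,\pref_n$. Each player wants a play that is high for his own relation. A \emph{Nash equilibrium} is a profile of strategies such that, from every state, no player obtains a strictly better play by changing only his own strategy.

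\begin{thm}[Lifting to many players]
\label{thm:nash}
Suppose that each $\pref_i$ is $\M_i$-selective for some skeleton $\M_i$. This holds, in particular, if each $\player{i}$ has optimal strategies based on $\M_i$ in the arenas that he owns entirely. Then every $n$-player arena has a Nash equilibrium of finite-memory strategies.
\end{thm}

By Theorem~\ref{thm:counter}, the conclusion fails if even one player is only assumed to have finite-memory optimal strategies when playing alone.

\subsection{Example of application}
\label{subsec:example}

The simplest blend runs the two machines side by side. It is all that Corollary~\ref{cor:lifting} requires.

\begin{proof}[Proof of Corollary~\ref{cor:lifting}]
By Proposition~\ref{prop:source} and Lemma~\ref{lem:minima}, only mixing has to be checked. Given $w$, $\N^a$ and $\N^b$, let $\N$ have the states $Q^a\times Q^b$, start in the pair of initial states, and offer $K^a_p\cup K^b_q$ in $(p,q)$. A loop of $K^a_p$ updates the first component only. Any other loop updates the second only.

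If an outcome of $\N$ ends with an exit, this exit also ends an outcome of $\N^a$ or $\N^b$, and prefix-independence suffices. For the other outcomes, consider the graph formed by a path labeled $w$ followed by the loops of $\N$, keeping only the vertices from which an infinite path starts. It is $\M$-typed. By Lemma~\ref{lem:lasso}, it is enough to bound the words $wxy^\omega$ where $y$ labels a reachable cycle of $\N$.

Sort the loops of $y$ by the component they update, keeping their order otherwise. This gives a word $y_ay_b$, and each non-empty $y_j$ labels a reachable cycle of $\N^j$. Commutativity and prefix-independence allow adjacent loops to be exchanged, so $wxy^\omega\equiv w(y_ay_b)^\omega$. Selectivity, applied to $\{y_a\}$, $\{y_b\}$ and $\{\eps\}$, bounds this word by $wy_j^\omega$ for some non-empty $y_j$. The latter is equivalent to a word of $w\,\Out(\N^j)$.
\end{proof}

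Consider multi-dimensional energy parity games. Colors are pairs in $\IZ^d\times\{0,\dots,k\}$. Player $\Ptwo$ wins if the partial sums are bounded below in every dimension and the largest priority seen infinitely often is even. This condition is prefix-independent, and commutative for the one-state skeleton.

When $\Pone$ plays alone, he wins exactly if he can reach a simple cycle that is negative in some dimension or has an odd largest priority. This needs no memory. When $\Ptwo$ plays alone, take a winning play and an edge of the dominant priority that it uses infinitely often. By Dickson's lemma, two late occurrences of this edge delimit a cycle that is non-negative in all dimensions, and he wins by repeating it. Corollary~\ref{cor:lifting} now gives the determinacy result of~\cite{CRR14} from one-player reasoning alone. It lies outside the lifting theorems of~\cite{BLORV22,Koz22a}.

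\subsection{Counterexample to lifting from one-player arenas}
\label{subsec:counter}

We prove Theorem~\ref{thm:counter}. In the example, $\Ptwo$ moves a head along a tape and $\Pone$ announces the bit under the head. Player $\Ptwo$ wants to expose an error while keeping the head from drifting.

Let $C=\{-1,0,1\}\times\{0,1\}$, and let $z(h)=\lfloor h\sqrt2\rfloor\bmod 2$ for $h\in\IZ$. For $p\ge1$, the non-negative multiples of $p\sqrt2$ are dense modulo $2$. Hence:
\begin{equation}
\label{eq:tape}
\text{for every $p\ge1$ there is $\ell$ such that $z$ is constant on no set $\{h,h+p,\dots,h+\ell p\}$.}
\end{equation}
The \emph{displacement} of $u=(d_1,b_1)\cdots(d_n,b_n)$ is $d(u)=d_1+\dots+d_n$. The word $u$ is \emph{correct from} $h$ if $b_i=z(h+d_1+\dots+d_{i-1})$ for all $i$. It is \emph{bad} if $d(u)=0$ and it is correct from no $h$. Powers of bad words are bad. A graph is \emph{clean} if none of its cycles has a bad label. We define
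\[
W=\{x\in C^\omega\mid x\text{ has a suffix in $X(G)$ for some clean graph $G$}\}.
\]
This condition is prefix-independent. If $u$ is bad then $u^\omega\notin W$, because a path labeled by a suffix of $u^\omega$ contains a cycle labeled by a power of $u$.

\begin{lem}
\label{lem:sign}
A strongly connected clean graph cannot have both a cycle of positive displacement and a cycle of negative displacement.
\end{lem}

\begin{proof}
Otherwise, by pumping and taking powers, we find two cycles on one vertex with labels $x$ and $y$ such that $d(x)=-d(y)=p>0$. Take $\ell$ from~\eqref{eq:tape}. The word $x^{\ell+1}y^{\ell+1}$ has displacement zero and announces the same bit at the relative positions $0,p,\dots,\ell p$. So it is bad.
\end{proof}

Call a set $R$ of states \emph{secured} if $\Pone$ has a memoryless strategy under which all plays from $R$ stay in $R$ and belong to $W$. The next proof is a progress-measure argument, in the style of~\cite{Ohl23,OS24}.

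\begin{lem}
\label{lem:secured}
If $\Pone$ enforces $X(G)$ in an arena, with $G$ clean, then the arena has a non-empty secured set.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dodge}, he enforces it with finite memory. Let $H$ be a bottom strongly connected component of his strategy graph. It is clean, since $u^\omega\in X(G)\subseteq W$ for every label $u$ of a cycle of $H$. By Lemma~\ref{lem:sign}, there is $\eta\in\{-1,1\}$ such that $\eta d\ge0$ on all cycles of $H$. Let $\varphi(x)$ be the least value of $\eta d$ on a path from a fixed vertex to $x$. Every edge $e$ from $x$ to $y$ satisfies
\[
\varphi(y)\le\varphi(x)+\eta d(e).
\]
Call $e$ \emph{tight} if equality holds. Give distinct numbers to the strongly connected components of the tight edges, so that the number $r(x)$ of the component of $x$ never increases along a tight edge. If a component has edges, a cycle through all of them has displacement zero, and so is correct from some position. Hence for each number $r$ there is $h_r$ such that every tight edge inside component $r$, with source $x$, is correct from $h_r+\eta\varphi(x)$.

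Let $R$ be the projection of $H$ to the arena. For $s\in R$, pick a vertex $x_s$ over $s$ for which $(\varphi,r)$ is lexicographically least. Let $\Pone$ play in $s$ as he does in $x_s$. Plays from $R$ then stay in $R$, and every available edge $e$ from $s$ to $s'$ lifts to an edge of $H$ from $x_s$ to some $y$ over $s'$. Therefore
\[
\varphi(x_{s'})\le\varphi(y)\le\varphi(x_s)+\eta d(e).
\]
Along a cycle of displacement zero, all these inequalities are equalities. The lifted edges are then tight and $r(x_{s'})\le r(y)\le r(x_s)$, so all these numbers equal one value $r$. Each edge of the cycle is correct from $h_r+\eta\varphi(x_s)$, and this quantity changes by $d(e)$ along $e$. So the cycle is not bad. The available edges on $R$ thus form a clean graph, and $R$ is secured.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Let $R$ be a maximal secured set, possibly empty. Outside $R$, no state of $\Pone$ has an edge into $R$, and every state of $\Ptwo$ has an edge that avoids $R$. So the complement of $R$, if non-empty, induces a subarena that $\Pone$ cannot leave. It has no non-empty secured set, since such a set could be added to $R$. By Lemmas~\ref{lem:secured} and~\ref{lem:dodge}, $\Ptwo$ dodges $X(G)$ in this subarena for every clean $G$. There are countably many clean graphs. Player $\Ptwo$ uses each dodging strategy infinitely often, each time long enough to produce a word that is not a factor of $X(G)$. The play is then outside $W$. So one memoryless strategy of $\Pone$ wins from $R$, and $\Ptwo$ wins from all other states.

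(2) Suppose that $\Ptwo$ plays alone and has a winning play from $s$. Then the part of the arena reachable from $s$ is not clean. He wins by reaching a bad cycle and repeating it.

(3) The arena has a state $p$ of $\Pone$ and states $q_0,q_1$ of $\Ptwo$. For each bit $b$, there is an edge from $p$ to $q_b$ with color $(0,b)$, and there are edges from $q_b$ to $p$ with colors $(1,b)$ and $(-1,b)$. Against a memoryless strategy of $\Pone$, Lemma~\ref{lem:sign} gives $\Ptwo$ a reachable bad cycle. By (1), $\Ptwo$ wins from every state.

Consider a finite-memory strategy of $\Ptwo$ and a bottom strongly connected component $H$ of its strategy graph. Player $\Pone$ can reach $H$ and follow any path in it. If $H$ has a cycle of non-zero displacement, he repeats it. Otherwise there is a map $\varphi$ on $H$ with $\varphi(y)=\varphi(x)+d(e)$ for every edge $e$ from $x$ to $y$. He then announces $z(\varphi(x))$ at each vertex $x$ over $p$, and the play ends in a cycle that is correct from some position. In both cases the repeated word labels a clean graph consisting of one cycle, so $\Pone$ wins.
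\end{proof}

\section{From finite memory to periodic minima and $\M$-mixing}
\label{sec:necessity}

\paragraph{Periodic minima.}
This condition is a restatement of the one-player hypothesis.

\begin{lem}
\label{lem:minima}
The relation $\pref$ has periodic minima if and only if $\Ptwo$ has optimal finite-memory strategies in all his one-player arenas.
\end{lem}

\begin{proof}
The non-empty sets $[K]$ are exactly the sets of plays from a state of such an arena. The play of an optimal finite-memory strategy is an ultimately periodic least element. Conversely, suppose that a least element $xy^\omega$ labels a play. This play is in the same state after $xy^i$ and after $xy^j$ for some $i<j$. So $xy^\omega$ labels an ultimately periodic play, which $\Ptwo$ can follow with finite memory.
\end{proof}

\paragraph{Mixing.}
We let $\Ptwo$ pick a menu from each machine, and $\Pone$ pick from their union. A strategy based on $\M$ has no useful memory in this arena, so $\Ptwo$ can steer it into using only one of the machines. This bounds the value, and an optimal strategy of $\Ptwo$ is the required blend.

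\begin{prop}
\label{prop:mixing}
If $(\A,\pref)$ is $(\M,\FM)$-determined for every hub arena $\A$, then $\pref$ is $\M$-mixing.
\end{prop}

\begin{proof}
Fix $m$, $w$, $\N^a$ and $\N^b$. The arena has a state of $\Pone$, called a \emph{row}, for each $(p,q)\in Q^a\times Q^b$. It has a state $h_c$ of $\Ptwo$ for each color $c$ that ends a loop of either machine, with a $c$-colored edge to every row. Using fresh states without choices, we add to each row $(p,q)$:
\begin{itemize}
\item for each loop $uc\in K^a_p\cup K^b_q$ with $c\in C$, a path labeled $u$ to $h_c$ (note that $u\neq\eps$);
\item for each exit in $K^a_p\cup K^b_q$, an outgoing lasso with that label;
\item an \emph{entry}, from which a path labeled $w$ leads to the row. If $w=\eps$, the entry is the row itself.
\end{itemize}
This is a hub arena. Let $(\sigma,\tau)$ be a uniform equilibrium, with $\sigma$ based on $\M$ and $\tau$ of finite memory. Every history from an entry to a row brings $\M$ to $m$. So on these histories $\sigma$ picks, in row $(p,q)$, a fixed element $u(p,q)\in K^a_p\cup K^b_q$.

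Either every $p$ has some $q$ with $u(p,q)\in K^a_p$, or every $q$ has some $p$ with $u(p,q)\in K^b_q$. Indeed, if the first statement fails at $p$, then $u(p,q)\in K^b_q$ for all $q$. By symmetry, assume the first, and choose such a $q(p)$ for each $p$.

Let $p_0$ be the initial state of $\N^a$, and let $s$ be the entry of the row $(p_0,q(p_0))$. Against $\sigma$, player $\Ptwo$ can track a run of $\N^a$ and choose the row $(p,q(p))$ whenever this run is in $p$. The resulting play from $s$ belongs to $w\,\Out(\N^a)$. Hence the value $v$ from $s$ satisfies $v\pref w\,\Out(\N^a)$.

Now take the strategy graph of $\tau$ from $s$. Let the states of $\N$ be its vertices over rows, each with the menu of its row. The initial state is the first such vertex to be visited. The successor under a loop is the next such vertex after that loop is played. Then $\N$ is a blend, and $w\,\Out(\N)$ is the set of plays from $s$ consistent with $\tau$. Therefore $w\,\Out(\N)\pref v\pref w\,\Out(\N^a)$.
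\end{proof}

\section{From the four conditions to finite memory}
\label{sec:sufficiency}

As in~\cite{BLORV22}, we work on arenas that already carry the skeleton, since this property survives the deletion of edges. Each condition has one role. Periodic minima give the base case. Monotony selects a subarena for $\Pone$. Mixing gives the structure of the strategy of $\Ptwo$, and selectivity reduces its correctness to simple lassos.

\begin{prop}
\label{prop:typed}
Let $\pref$ be $\M$-monotone, $\M$-selective and $\M$-mixing, with periodic minima. Let $\A$ be $\M$-typed from $S_0$. Then some memoryless strategy of $\Pone$ and some finite-memory strategy of $\Ptwo$ form an equilibrium from every state of $S_0$.
\end{prop}

\begin{proof}
We use induction on the number of edges. If $\Pone$ has no choice state, we apply Lemma~\ref{lem:minima}. Otherwise, let $t$ be a choice state of $\Pone$ and let $m=\mu(t)$. Split the edges leaving $t$ into non-empty sets $E_a$ and $E_b$. For $j\in\{a,b\}$, let $\A_j$ be the subarena that keeps only $E_j$ at $t$. It is typed by the same map. By induction, it has an equilibrium $(\sigma^j,\tau^j)$ of the required kind, with value $v_j(s)$ from $s\in S_0$.

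Let $G_j$ be the disjoint union of the strategy graphs of $\tau^j$ from the states of $S_0$, and of an arbitrary strategy graph of $\Ptwo$ in $\A_j$ from $t$. Call its vertices over $t$ \emph{ports}. The last component ensures that $G_j$ has a port.

\medskip\noindent\emph{Step 1: fragments.}
For a vertex $x$ of $G_j$, we define the \emph{fragment} $T(x)$. Its vertices are the finite paths $\rho$ from $x$ that repeat no vertex and contain no port other than possibly $x$. The empty path is the \emph{root}. Each edge $e$ leaving the last vertex of $\rho$ gives an edge of the same color leaving $\rho$, as follows.
\begin{itemize}
\item If $e$ goes from a non-port to a port, we get a \emph{return edge}, whose target is left open. Its \emph{option} is the label of $\rho e$.
\item If $e$ goes from a port to a port, then $\rho$ is the root and $e$ lies over a self-loop of $t$, say of color $c$. We get a \emph{back edge} to the root, with option $c^\omega$.
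\item If $e$ leads to a non-port that occurs on $\rho$, we get a \emph{back edge} to the prefix of $\rho$ ending there. Its option is the label of the simple lasso closed by $e$.
\item Otherwise, we get a \emph{tree edge} to $\rho e$.
\end{itemize}
Every fragment is finite and has at least one option. If $x$ is a port, the option of a return edge labels a cycle of $\A$ on $t$ of length at least two. By typing, it is a loop in $L_{m,m}$.

We obtain an $m$-machine whose states are the ports of $G_j$. The menu $K_p$ is the set of options of $T(p)$. For a loop $u\in K_p$, choose a return edge with option $u$, and let $\delta(p,u)$ be the port that the corresponding edge reaches in $G_j$. Write $\N_p$ for this machine with initial state $p$. Every word of $\Out(\N_p)$ labels a path from $p$ in $G_j$. For the options $c^\omega$ of the second kind, this is because $t$ belongs to $\Pone$, so the self-loop is available at every port of $G_j$.

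\medskip\noindent\emph{Step 2: the strategy of $\Pone$.}
By monotony, $\preceq_m$ totally preorders the sets $\Out(\N_p)$. Choose a port $p^*$ of $G_a$ for which this set is least, and likewise a port $q^*$ of $G_b$. Exchanging $a$ and $b$ if necessary, we have
\begin{equation}
\label{eq:order}
\Out(\N_{q^*})\preceq_m\Out(\N_{p^*})\preceq_m\Out(\N_p)\qquad\text{for every port $p$ of $G_a$.}
\end{equation}
Player $\Pone$ uses $\sigma^a$. Plays of $\A$ consistent with it stay in $\A_a$, so those from $s\in S_0$ are $\sqsupseteq v_a(s)$. It remains to build, for each $s\in S_0$, a strategy graph of $\Ptwo$ in $\A$ whose plays are all $\pref v_a(s)$.

\medskip\noindent\emph{Step 3: the strategy of $\Ptwo$.}
Let $x$ be the initial vertex for $s$ in $G_a$. All infinite paths from $x$ in $G_a$ are $\pref v_a(s)$. Assume first that $s\ne t$. Let $e$ be a return edge of $T(x)$, with option $w_e$, and let $p_e$ be the port it reaches in $G_a$. By typing, $w_e\in L_{\minit,m}$. Mixing and~\eqref{eq:order} give a blend $\N^e$ of $\N_{p^*}$ and $\N_{q^*}$ such that
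\begin{equation}
\label{eq:blend}
w_e\Out(\N^e)\pref w_e\Out(\N_{p^*})\cup w_e\Out(\N_{q^*})\pref w_e\Out(\N_{p_e})\pref v_a(s).
\end{equation}

We assemble a graph $H$, starting with $T(x)$, whose root is the initial vertex. For each $e$ and each state $r$ of $\N^e$, write the menu of $r$ as $K_p\cup K_q$, with $p$ a port of $G_a$ and $q$ a port of $G_b$. Add fresh copies of $T(p)$ and $T(q)$, and merge their roots into one vertex $(e,r)$. In these copies, direct each return edge with option $u$ to $(e,r')$, where $r'$ is the successor of $r$ under $u$ in $\N^e$. Finally, direct $e$ itself to $(e,r_0)$, where $r_0$ is the initial state of $\N^e$.

If $s=t$, we omit $T(x)$. We use a single index $e$, with $w_e=\eps$ and $p_e=x$, and start in $(e,r_0)$. Inequality~\eqref{eq:blend} holds as before.

The vertices of $H$ over $t$ are the merged roots, and each has one outgoing edge over every edge of $E_a\cup E_b$. Every other vertex has the same moves as the vertex of $G_a$ or $G_b$ from which it comes. Hence $H$ is a strategy graph of $\Ptwo$ in $\A$.

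\medskip\noindent\emph{Step 4: optimality.}
Since $H$ projects to $\A$, it is $\M$-typed from its initial vertex. By Lemma~\ref{lem:lasso}, it is enough to bound its simple lassos. Fragments are entered only at their roots. So the first back edge on a path leads to a vertex already visited during the current passage through that fragment. A simple lasso can therefore use a back edge only to close its cycle.

If it does so inside $T(x)$, its label is that of a path from $x$ in $G_a$. Otherwise it reads some $w_e$, followed by loops along a run of $\N^e$, either forever or until an exit. Its label is then in $w_e\Out(\N^e)$, and~\eqref{eq:blend} applies. In both cases the label is $\pref v_a(s)$.
\end{proof}

\section{Test classes for unrestricted finite memory}
\label{sec:test}

In this section $C$ is countable. For prefix-independent conditions, a standard argument shows that one winning state per arena is enough.

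\begin{lem}
\label{lem:onestate}
Let $W$ be prefix-independent and let $\K$ be closed under subarenas. Suppose that in every arena of $\K$, some player has a finite-memory winning strategy from some state. Then $W$ is $\FM$-determined on every arena of $\K$.
\end{lem}

\begin{proof}
Let $R_i$ be the set of states from which $\player{i}$ wins with finite memory, and suppose that the set $R_0$ of remaining states is non-empty. A state of $\player{i}$ in $R_0$ has no edge into $R_i$, and not all its edges lead into $R_{3-i}$. So $R_0$ induces a subarena, in which some $\player{i}$ wins with finite memory from some state $s$. In the whole arena, his opponent can leave $R_0$ only by entering $R_i$. Hence $s\in R_i$, a contradiction.
\end{proof}

\paragraph{Stages.}
Let $\K$ be hereditary, and fix an arena $\A$ that no member of $\K$ emulates. Call a sofic set \emph{$i$-small} if $\player{i}$ does not enforce it in $\A$. By Lemma~\ref{lem:dodge}, a finite union of $i$-small sets is $i$-small. A \emph{stage} is a pair $(X_1,X_2)$ of disjoint sofic sets, with $X_i$ being $i$-small. The words of $X_i$ will be winning for $\player{i}$. A stage \emph{settles} an arena $\B$ if some $\player{i}$ enforces $X_i$ in $\B$. This remains true when the stage is extended by enlarging its two sets.

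\begin{lem}
\label{lem:settle}
For every $\B\in\K$, every stage extends to a stage that settles $\B$.
\end{lem}

Since $\B$ does not emulate $\A$, some player enforces a small set in $\B$. The difficulty is that this set may meet the words already given to his opponent. He must interrupt his strategy regularly to avoid those words, and so must be able to resume it from any state.

\begin{proof}
We use induction on the number of edges of $\B$. After finitely many extensions, we may assume that the stage $(X_1,X_2)$ settles all proper subarenas of $\B$. Suppose that it does not settle $\B$. Some player, say $\Pone$, enforces in $\B$ a set that is $1$-small. Let $Y$ be the union of this set and $X_1$. It is $1$-small, so $\Ptwo$ dodges $Y$ in $\A$, with some constant $n$.

Let $R$ be the set of states of $\B$ from which $\Pone$ can force the play to have a suffix in $Y$. It is non-empty, and we claim that it contains all states. Otherwise its complement induces a proper subarena $\B'$ that $\Pone$ cannot leave, and $\B'$ is settled. If $\Ptwo$ enforces $X_2$ in $\B'$, he also does so in $\B$, which is not settled. If $\Pone$ enforces $X_1$ in $\B'$ from $s$, then $s\in R$, because $\Ptwo$ can leave $\B'$ only by entering $R$. Both cases are contradictory.

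By K\"onig's lemma, there is now $\ell$ such that, from every state of $\B$, player $\Pone$ can force the next $\ell$ colors to contain a factor of $Y$ of length $n$. Moreover, $\Ptwo$ does not enforce $X_2$ in $\B$. So there is $\ell'$ such that, from every state, $\Pone$ can force the next $\ell'$ colors not to form a factor of $X_2$. Let him alternate between these two tasks. This needs finite memory. Let $H$ be the strategy graph from some state, and let $Z=X(H)$.

Every word of $Z$ contains a finite word that is not a factor of $X_2$, so $Z\cap X_2=\emptyset$. Every word of $Z$ also contains a factor of $Y$ of length $n$. Player $\Ptwo$ can prevent this in $\A$ from every state, so $Z$ is $1$-small. Hence $(X_1\cup Z,X_2)$ is a stage, and it settles $\B$.
\end{proof}

\paragraph{The winning condition.}
It remains to pass to the limit, and to defeat every finite-memory strategy in $\A$.

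\begin{proof}[Proof of Theorem~\ref{thm:test}]
Suppose first that every arena is emulated by a member of $\K$. Let $W$ be prefix-independent and $\FM$-determined on $\K$. Given an arena $\A$, take $\B\in\K$ that emulates it, and a winning strategy graph $H$ of some player in $\B$. All words of $X(H)$ are winning for this player. He enforces $X(H)$ in $\B$, hence in $\A$, and he can do so with finite memory by Lemma~\ref{lem:dodge}. Lemma~\ref{lem:onestate}, applied to the class of all arenas, shows that $\K$ is a test class.

Now suppose that no member of $\K$ emulates $\A$. There are countably many arenas up to isomorphism. Starting from $(\emptyset,\emptyset)$, Lemma~\ref{lem:settle} gives an increasing sequence of stages $(X_1^n,X_2^n)$ such that each member of $\K$ is settled by one of them.

Let $\mathcal S_i$ be the countable family of the sets $X(H)$, where $H$ is a bottom strongly connected component of a strategy graph of $\player{i}$ in $\A$. Player $\player{i}$ enforces each $X\in\mathcal S_i$ in $\A$, so $X\not\subseteq X_i^n$ for all $n$. Call a word of $X$ \emph{full} if every factor of $X$ occurs in it infinitely often. Full words exist because $H$ is strongly connected. They have two immediate properties:
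\begin{itemize}
\item a full word of $X\in\mathcal S_i$ has no suffix in any $X_i^n$;
\item if full words of $X$ and of $X'$ have a common suffix, then $X=X'$.
\end{itemize}
Choose a full word $x_X$ for each $X\in\mathcal S_2$. Let $W$ consist of the words that have a suffix in some $X_1^n$, or a common suffix with some $x_X$. This set is prefix-independent and $F_\sigma$. It contains every $X_1^n$. It is disjoint from every $X_2^n$, by the disjointness of stages and the first property above. By Lemmas~\ref{lem:dodge} and~\ref{lem:onestate}, it is $\FM$-determined on $\K$.

From any state of $\A$, a finite-memory strategy of $\Ptwo$ allows a play that ends with some $x_X$. So it is not winning. To obtain the same for $\Pone$, it is enough to find a word outside $W$ in each $X=X(H)\in\mathcal S_1$. If $X\notin\mathcal S_2$, any full word will do.

Let $X\in\mathcal S_1\cap\mathcal S_2$, and fix a vertex of $H$. Suppose that the labels of the cycles on this vertex commute pairwise. They are then powers of one word $u$, and $X$ is the set of suffixes of $u^\omega$. Both players enforce $X$ in $\A$, so the arena consisting of one cycle labeled $u$ emulates $\A$. This is impossible, as that arena belongs to $\K$. So there are cycle labels $u,v$ with $uv\ne vu$. Take a path that traverses every finite path of $H$ infinitely often, in blocks that start and end at the fixed vertex. Inserting $uv$ or $vu$ freely between the blocks gives uncountably many full words. Only countably many of them have a common suffix with $x_X$, and all the others are outside $W$.
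\end{proof}

\paragraph{No bound on the number of choice states.}
We finish by exhibiting arenas that are hard to emulate.

\begin{proof}[Proof of Corollary~\ref{cor:nobound}]
We may assume $k\ge1$. The arenas in which some player has at most $k$ choice states form a hereditary class. By Theorem~\ref{thm:test}, it is enough to find an arena $\A$ that none of them emulates.

Let $C=\{0,1,a,\#\}$ and $n=2^k$. For $1\le j\le n$, the arena $\A$ has a state $p_j$ of $\Ptwo$ and a state $q_j$ of $\Pone$. From $p_j$, a path labeled $a^j$ leads to $q_j$, and an edge colored $\#$ leads to $q_{j+1}$, where $q_{n+1}=q_1$. From $q_j$, edges colored $0$ and $1$ lead to $p_j$. Let $Y_j$ be the sofic set of suffixes of words of $(a^j\{0,1\})^\omega$. A \emph{$j$-block} is a word of $\{0,1\}a^j\{0,1\}$. We use three facts about $\A$.
\begin{enumerate}
\item No player enforces a finite set, since the choices of his opponent are visible in the colors.
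\item Every sofic set enforced by $\Pone$ meets every $Y_j$, since $\Ptwo$ can move to $p_j$ and never play $\#$ again.
\item A play without $\#$ contains $j$-blocks for only one $j$.
\end{enumerate}

Suppose that $\B$ emulates $\A$, and that the set $F$ of choice states of one player has at most $k$ elements. If a simple cycle of $\B$ avoided $F$, the other player could follow it and enforce a finite sofic set, contrary to (1). So $F$ meets every cycle of $\B$.

Player $\Ptwo$ enforces each $Y_j$ in $\B$. Otherwise $\Pone$ would dodge $Y_j$, and the graph of his strategy would give an enforced sofic set disjoint from $Y_j$, contrary to (2). Let $T_j$ be the set of states of $\B$ from which $\Ptwo$ can keep the play in $Y_j$. As $Y_j$ is closed under suffixes, such a play stays in $T_j$. So $F\cap T_j\ne\emptyset$. Since $F$ has fewer than $n$ non-empty subsets, there are $j\ne j'$ with $F\cap T_j=F\cap T_{j'}$.

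From a state of this set, $\Ptwo$ follows a strategy for $Y_j$ for $2n+2$ moves, and then until the play is in $F$. He does the same for $Y_{j'}$, and keeps alternating. The phases have bounded length, so this needs finite memory. The sofic set of the strategy graph is enforced by $\Ptwo$ in $\B$. Each of its words avoids $\#$ and contains both a $j$-block and a $j'$-block. By (3), it contains no play of $\A$, so it is not enforced in $\A$. This contradicts emulation.
\end{proof}

\section{From one-player games to Nash equilibria}
\label{sec:nash}

Equilibria are usually built from optimal strategies for punishing a player who deviates. Under our hypothesis, such strategies may need infinite memory, as Theorem~\ref{thm:counter} shows. We use a first-cycle unfolding instead. Lemma~\ref{lem:lasso} ensures that an equilibrium of the finite unfolded game withstands all deviations in the infinite one.

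\begin{proof}[Proof of Theorem~\ref{thm:nash}]
The second sentence of the statement is Proposition~\ref{prop:source}. Let $\M$ be the product of the skeletons $\M_i$, and fix an initial state $s$. Define a graph $U$ whose vertices are the paths of $\A\ltimes\M$ from $(s,\minit)$ that repeat no state. Each such path belongs to the owner of its last state. An edge $e$ leaving the last state of $\rho$ gives a tree edge to $\rho e$ if its target is new. Otherwise it gives a back edge to the prefix of $\rho$ that ends in this target. Every history of $\A$ from $s$ lifts uniquely to $U$, so $U$ can serve as a finite memory. It is $\M_i$-typed from its root for every $i$.

The simple lassos from the root of $U$ correspond exactly to its back edges. Regard each back edge as a leaf of a finite game tree, whose outcome is the label of that lasso. Backward induction selects one outgoing edge at every vertex, so that no player can reach a strictly better leaf by changing only his own selections. Let all players follow these selections in $U$. The play is then the lasso $v$ of the selected leaf.

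If $\player{i}$ deviates, the play is a path of the subgraph $U_i$ that keeps all his edges and the selected edges of the others. By Lemma~\ref{lem:lasso}, it is $\pref_i$ some simple lasso of $U_i$. This lasso is a leaf that $\player{i}$ could reach by deviating in the finite game, so it is $\pref_i v$. Finally, the memory can record the initial state, so the profiles for the different states combine into one.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\paragraph{Technical features.}
The induction of Section~\ref{sec:sufficiency} removes edges of $\Pone$ only, and never needs to reduce the memory of $\Ptwo$. This is why that memory may grow arbitrarily fast. The skeleton of $\Pone$ is essential for the converse: it bounds the value of the hub arena in Proposition~\ref{prop:mixing}. Corollary~\ref{cor:nobound} shows that, without it, no family with a bounded number of choice states for one player can take the place of hub arenas.

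\paragraph{Applicability.}
The class characterized by Theorem~\ref{thm:equivalence} strictly contains the arena-independent class of~\cite{BLORV22}. It contains every finite-memory determined objective for which one player is memoryless. For objectives built from sums and priorities, Corollary~\ref{cor:lifting} often reduces the work to graph arguments. For others, one has to construct a blend or solve hub arenas.

\paragraph{Limits and future work.}
Mixing does not bound the size of a blend, so Theorem~\ref{thm:equivalence} gives no general bound on the memory of $\Ptwo$. We do not know whether a similar theorem holds when $\Pone$ has a bounded number of memory states whose updates may depend on the arena. This case lies between the last two lines of the table in Section~\ref{sec:intro}. Theorem~\ref{thm:test} reduces every other proposed hereditary test to a combinatorial question about emulation; arenas of bounded tree-width are a natural case to settle. Finally, we have not treated stochastic games, where the unfoldings of Sections~\ref{sec:sufficiency} and~\ref{sec:nash} would need a substitute.

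\end{document}
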